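# Orthogonal steps: a short proof of fast discrepancy minimization with hereditary guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen showed that a coloring of a real $m\times n$ matrix $A$ with discrepancy $O(\lg n\,\lg^{3/2}m\cdot\operatorname{herdisc}A)$ can be found in expected time $O(mn^2\lg(2+m/n)+n^3)$. We give a short, self-contained proof of a stronger statement. A deterministic algorithm, consisting of $O(n)$ Gram–Schmidt updates and sign choices, achieves discrepancy $O(\sqrt{\lg m\,\lg n}\cdot\operatorname{herdisc}A)$ in time $O(mn^2+n^3)$. The proof uses no eigenvalues, no probability and no convex programming.

## 1. Introduction

Let $A\in\mathbb R^{m\times n}$ have rows $a_1,\dots,a_m$. Its *discrepancy* is $\min_{x\in\{-1,1\}^n}\|Ax\|_\infty$. Its *hereditary discrepancy*, $\operatorname{herdisc}A$, is the largest discrepancy of a matrix formed by a subset of its columns. Its *determinant bound* is

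$$D=\max_{k\ge1}\ \max\{\,|\det B|^{1/k} : B\text{ is a }k\times k\text{ submatrix of }A\,\}.$$

We write $\lg=\log_2$. Running time counts arithmetic operations, comparisons and square roots on real numbers. Larsen [13] also works in exact real arithmetic.

**Theorem.** *There is a deterministic algorithm that, given any $A\in\mathbb R^{m\times n}$, finds in time $O(mn^2+n^3)$ a coloring $x\in\{-1,1\}^n$ with*

$$\|Ax\|_\infty\ \le\ 40\sqrt{\lg(2m)\lg(2n)}\cdot D\ \le\ 80\sqrt{\lg(2m)\lg(2n)}\cdot\operatorname{herdisc}A .$$

This implies Larsen's main theorem [13, Theorem 1], stated in the abstract, since both the discrepancy and the running time are within his bounds.

### Previous results

| Source | Discrepancy, up to a constant | Algorithm |
|---|---|---|
| Bansal [2] | $\lg(mn)\cdot\operatorname{herdisc}A$ | randomized, semidefinite programming |
| Jiang–Reis [11] | $\sqrt{\lg m\lg n}\cdot D$ | randomized, semidefinite programming |
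| Larsen [13] | $\lg n\,\lg^{3/2}m\cdot\operatorname{herdisc}A$ | randomized, $O(mn^2\lg(2+m/n)+n^3)$ |
| Deng–Li–Song–Weinstein [10] | $\lg n\,\lg^{3/2}m\cdot\operatorname{herdisc}A$ | randomized, $\widetilde O(\operatorname{nnz}(A)+n^{2.53})$ |
| This paper | $\sqrt{\lg m\lg n}\cdot D$ | deterministic, $O(mn^2+n^3)$ |

Bansal and Spencer [3] derandomized the semidefinite approach. Dadush, Nikolov, Talwar and Tomczak-Jaegermann [9] obtained hereditary guarantees through convex geometry. Li and Nikolov [15] showed that, relative to $D$, the factor $\sqrt{\lg m\lg n}$ is optimal when $n\le m\le 2^{n^{1-\varepsilon}}$ for a fixed $\varepsilon>0$.

To my knowledge, Larsen's own proof is the simplest existing proof of his theorem. The algorithm of [10] adds sketching and data structures to his, and we do not improve on its running time. The proof in [11] is short, but it relies on semidefinite duality, a lemma from [2] and Freedman's inequality, and it does not give Larsen's running time.

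### What is new

The theorem attains the Jiang–Reis bound deterministically and within Larsen's running time. The main contribution is the proof. We keep Larsen's plan: find a large subspace on which every row is short, then walk in it until many coordinates reach $\pm1$. We replace both halves.

1. **The subspace.** Larsen uses $O(\lg(2+m/n))$ rounds of eigendecomposition, analyzed by induction with an eigenvalue bound imported from [12]. We repeatedly project out the longest row. The analysis is one application of the Cauchy–Binet formula (Lemma 1).

2. **The walk.** Larsen runs a Gaussian walk with row thresholds and restarts. Its analysis takes three probabilistic lemmas and a martingale inequality for subgaussian increments. We move in *any* direction orthogonal to the previous ones, and choose only its sign. Pythagoras' theorem then gives the progress of the walk (Lemma 2) and, with one binomial inequality, its discrepancy (Lemma 3).

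No separate reduction for $m<n$ is needed. We also include the classical proof that $D\le2\operatorname{herdisc}A$ (Lemma 4), so the argument assumes no result from discrepancy theory.

### Ideas taken from elsewhere

Partial coloring is due to Beck [4]. Walking in a subspace while freezing coordinates comes from Beck–Fiala [5] and Lovett–Meka [17], and Levy, Ramadas and Rothvoss [14] steer such a walk by a potential. Our greedy rule is pivoted QR factorization [7]. Bounding its residual by a determinant is a known device in numerical analysis (see, e.g., [8]). Cauchy–Binet is used with $D$ in [18, 11]. Inequality (1) below is a form of Bonami's two-point inequality [6].

Anand and Chen [1] also add each direction of a walk as a new constraint. They do so to keep a randomized small-step walk for the Komlós problem inside a window, and they prove progress by a separate probabilistic argument.

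## 2. The algorithm

Unmarked norms are Euclidean. For a subspace $W\subseteq\mathbb R^n$, let $P_W$ be the orthogonal projection onto $W$. To **cut** a vector $v$ means to replace $W$ by $W\cap v^\perp$. This lowers $\dim W$ by at most one.

Put $p=\lfloor\lg(2m)\rfloor$, so that $p\ge1$ and $m^{1/p}\le2$. For $x\in\mathbb R^n$ define

$$\Phi(x,W)=\Big(\sum_{i=1}^m\big(\langle a_i,x\rangle^2+32p\,\|P_Wa_i\|^2\big)^p\Big)^{1/p}.$$

The term $32p\|P_Wa_i\|^2$ is a reserve that pays for the future movement of row $i$. Shrinking $W$ never increases $\Phi$, and always $\Phi(x,W)\ge\|Ax\|_\infty^2$.

The algorithm keeps a point $x\in[-1,1]^n$, initially $0$. Coordinate $j$ is *frozen* if $|x_j|=1$ and *free* otherwise. While some coordinate is free, the algorithm runs the following **phase**. When none is free, it outputs $x$.

> 1. Let $S$ be the set of free coordinates and $s=|S|$. Set $W=\mathbb R^S$, the space of vectors supported on $S$.
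> 2. Repeat $\lfloor s/2\rfloor$ times: choose a row $a_i$ maximizing $\|P_Wa_i\|$, and cut $a_i$.
> 3. While $W\ne\{0\}$, take a **step**:
>    - (a) Choose any unit vector $u\in W$, and cut $u$.
>    - (b) If $\Phi(x+4u,W)>\Phi(x-4u,W)$, replace $u$ by $-u$.
>    - (c) Replace $x$ by $x+tu$, for the largest $t\in[0,4]$ with $x+tu\in[-1,1]^n$.
>    - (d) Cut the coordinate vector $e_j$ for each newly frozen $j$.

By lines 1 and 3(d), each direction $u$ vanishes on all coordinates frozen before its step, so frozen coordinates never move. Line 3(a) lowers $\dim W$, so a phase has at most $s$ steps.

## 3. Analysis

**Lemma 1 (short rows).** *After line 2, $\|P_Wa_i\|\le2D$ for every $i$.*

*Proof.* Let $\eta=\max_i\|P_Wa_i\|$ after line 2, and assume $\eta>0$. Put $k=\lfloor s/2\rfloor+1$. Let $b_1,\dots,b_k$ be the rows chosen in line 2, followed by a row attaining $\eta$, all restricted to $S$. Let $B$ be the $k\times s$ matrix with these rows.

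When $b_r$ is chosen, $W$ is the orthogonal complement of $b_1,\dots,b_{r-1}$ in $\mathbb R^S$. So the distance from $b_r$ to the span of $b_1,\dots,b_{r-1}$ equals $\max_i\|P_Wa_i\|$ at that moment. This is at least $\eta$, because $W$ only shrinks. In particular, no row is chosen twice.

The Gram determinant $\det(BB^{\mathsf T})$ is the product of the squares of these $k$ distances. Write $B_J$ for the submatrix of $B$ with column set $J$. By Cauchy–Binet and $s\le 2k$,

$$\eta^{2k}\le\det(BB^{\mathsf T})=\sum_{J\subseteq S,\ |J|=k}(\det B_J)^2\le2^sD^{2k}\le(2D)^{2k}.\qquad\blacksquare$$

**Lemma 2 (progress).** *A phase freezes at least $s/8$ coordinates.*

*Proof.* Suppose the phase takes $N$ steps and freezes $f$ coordinates. Line 3 starts with $\dim W\ge s/2$ and reaches $W=\{0\}$ after $N+f$ cuts. Hence $N+f\ge s/2$.

By line 3(a), the steps of the phase are mutually orthogonal. Their lengths $t_1,\dots,t_N$ therefore satisfy

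$$t_1^2+\dots+t_N^2=\|x_{\rm end}-x_{\rm start}\|^2\le4s,$$

since only $s$ coordinates change, each by at most $2$. So at most $s/4$ steps have length $4$. Every shorter step is stopped by the boundary of the cube and freezes a new coordinate. Thus $N\le s/4+f$, and the two inequalities give $2f\ge s/4$. $\blacksquare$

**Lemma 3 (discrepancy).** *A step does not increase $\Phi(x,W)$.*

*Proof.* We first show that for all real $y,b$ and all $v\ge0$,

$$\frac{\big((y+b)^2+v\big)^p+\big((y-b)^2+v\big)^p}{2}\ \le\ \big(y^2+v+2pb^2\big)^p.\tag{1}$$

Put $r=y^2+b^2+v$, so that $(y\pm b)^2+v=r\pm2yb$ and $y^2\le r$. For $0\le k\le p/2$,

$$\binom p{2k}=\binom pk\prod_{j=1}^k\frac{p-k-j+1}{k+j}\le\binom pk\Big(\frac{p-1}2\Big)^k .$$

So the left side of (1) is

$$\sum_{0\le k\le p/2}\binom p{2k}r^{p-2k}(4y^2b^2)^k\ \le\ \sum_{k=0}^p\binom pk r^{p-k}\big(2(p-1)b^2\big)^k=\big(y^2+v+(2p-1)b^2\big)^p,$$

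which proves (1).

Now let $(x,W)$ be the state before a step, and let $u$ be its direction, with the sign chosen in 3(b). Put $W'=W\cap u^\perp$ and $F(t)=\Phi(x+tu,W')^p$. Apply (1) to row $i$ with

$$y=\langle a_i,x\rangle,\qquad b=4\langle a_i,u\rangle,\qquad v=32p\,\|P_{W'}a_i\|^2 .$$

By Pythagoras' theorem,

$$v+2pb^2=32p\big(\|P_{W'}a_i\|^2+\langle a_i,u\rangle^2\big)=32p\,\|P_Wa_i\|^2 .$$

Summing over $i$ gives $\tfrac12\big(F(4)+F(-4)\big)\le\Phi(x,W)^p$.

Line 3(b) ensures $F(4)\le F(-4)$, so $F(4)\le\Phi(x,W)^p$. Also $F(0)\le\Phi(x,W)^p$, because $W'\subseteq W$. The function $F$ is convex, being a sum of $p$-th powers of nonnegative convex functions. Hence $F(t)\le\Phi(x,W)^p$ for every $t\in[0,4]$, including the $t$ used in 3(c). Line 3(d) only shrinks the subspace further. $\blacksquare$

**Lemma 4 (Lovász, Spencer and Vesztergombi [16]).** $D\le2\operatorname{herdisc}A$.

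*Proof.* Let $H=\operatorname{herdisc}A$, and let $B$ be an invertible $k\times k$ submatrix of $A$. Take $y\in2^{-r}\mathbb Z^k$ with $r\ge1$, and let $J=\{j:2^ry_j\text{ is odd}\}$. By the definition of $H$, some vector $\chi$ with entries $\pm1$ on $J$ and $0$ elsewhere has $\|B\chi\|_\infty\le H$. Then $y+2^{-r}\chi\in2^{-(r-1)}\mathbb Z^k$. Repeating this, we reach $z\in\mathbb Z^k$ with

$$\|B(y-z)\|_\infty\le(2^{-r}+\dots+2^{-1})H\le H.$$

Let $K=B^{-1}[-H,H]^k$. We have shown that $K+\mathbb Z^k$ contains every dyadic point. This set is closed because $K$ is compact, so it is all of $\mathbb R^k$. A set whose integer translates cover $\mathbb R^k$ has volume at least $1$. Therefore $1\le\operatorname{vol}K=(2H)^k/|\det B|$. $\blacksquare$

### Proof of the theorem

By Lemma 2, each phase multiplies the number of free coordinates by at most $7/8$. Since $(7/8)^6<1/2$, the algorithm reaches a coloring after at most $1+6\lg n\le6\lg(2n)$ phases. The values of $s$ over all phases sum to at most $8n$.

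**Discrepancy.** Suppose a phase moves $x$ to $x'$, and let $W$ be its subspace after line 2. Applying Lemma 3, and then the triangle inequality in $\ell_p$ together with Lemma 1, we get

$$\Phi(x',\{0\})\le\Phi(x,W)\le\Phi(x,\{0\})+32p\,(2D)^2m^{1/p}\le\Phi(x,\{0\})+256\,pD^2 .$$

Initially $\Phi(0,\{0\})=0$. So the output satisfies

$$\|Ax\|_\infty^2\le\Phi(x,\{0\})\le1536\,\lg(2m)\lg(2n)\,D^2 .$$

As $1536<40^2$, this is the first inequality of the theorem. The second follows from Lemma 4.

**Running time.** Every entry of $A$ is at most $D$ in absolute value. If $p>n^2$, every coloring therefore has $\|Ax\|_\infty\le nD\le\sqrt p\,D$, and we output any coloring. So assume $p\le n^2$. A $p$-th power then costs $O(\lg(2n))$ multiplications by repeated squaring.

Store the matrices $P=P_W$ and $M=AP$. To cut $v$, compute $w=Pv$. If $w=0$, nothing changes. Otherwise $W\cap v^\perp=W\cap w^\perp$ with $w\in W$, so the update is

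$$P\leftarrow P-\frac{ww^{\mathsf T}}{\|w\|^2},\qquad M\leftarrow M-\frac{(Aw)w^{\mathsf T}}{\|w\|^2}.$$

This takes time $O(mn+n^2)$, and so does each of the other operations:

- Line 1 writes down $P$ and $M$ directly.
- The numbers $\|P_Wa_i\|$ are the row norms of $M$.
- We have $W\ne\{0\}$ exactly when $P$ has a nonzero column, and normalizing that column gives $u$.
- Line 3(b) compares two values of $\Phi^p$, computed from $A(x\pm4u)$ and the row norms of $M$.
- In line 3(c), $t$ is the minimum of $4$ and at most $n$ ratios.

A phase performs $O(s)$ cuts and steps, so the whole algorithm performs $O(n)$ of them. The total time is $O(mn^2+n^3)$. $\blacksquare$

**Remark.** The proof of Lemma 1 also removes the logarithm from Larsen's structure theorem [13, Theorem 3]. Take $S=\{1,\dots,n\}$ and make $\lfloor n/4\rfloor$ greedy cuts. With $k=\lfloor n/4\rfloor+1$, the same computation gives $\eta\le2^{n/(2k)}D\le4D$. So on a subspace of codimension at most $n/4$, every projected row has norm at most $8\operatorname{herdisc}A$. Larsen's bound, for $m\ge n$, is $O(\lg(2m/n)\operatorname{herdisc}A)$.

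## References

1. E. Anand and P. Chen. The Komlós problem in matrix-multiplication time. arXiv:2610.20995, 2026.
2. N. Bansal. Constructive algorithms for discrepancy minimization. *FOCS*, 2010.
3. N. Bansal and J. Spencer. Deterministic discrepancy minimization. *ESA*, 2011.
4. J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. *Combinatorica* 1, 1981.
5. J. Beck and T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics* 3, 1981.
6. A. Bonami. Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Annales de l'Institut Fourier* 20, 1970.
7. P. Businger and G. H. Golub. Linear least squares solutions by Householder transformations. *Numerische Mathematik* 7, 1965.
8. *Convergence rates for pivoted QR and LU.* arXiv:2607.26863, 2026.
9. D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann. Balancing vectors in any norm. *FOCS*, 2018.
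10. Y. Deng, X. Li, Z. Song and O. Weinstein. Discrepancy minimization in input-sparsity time. *ICML*, 2025. arXiv:2210.12468.
11. H. Jiang and V. Reis. A tighter relation between hereditary discrepancy and determinant lower bound. *SOSA*, 2022. arXiv:2108.07945.
12. K. G. Larsen. Constructive discrepancy minimization with hereditary L2 guarantees. *STACS*, 2019. arXiv:1711.02860.
13. K. G. Larsen. Fast discrepancy minimization with hereditary guarantees. *SODA*, 2023. arXiv:2207.03268.
14. A. Levy, H. Ramadas and T. Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. *IPCO*, 2017. arXiv:1611.08752.
15. L. Li and A. Nikolov. On the gap between hereditary discrepancy and the determinant lower bound. arXiv:2303.08167, 2023.
16. L. Lovász, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. *European Journal of Combinatorics* 7, 1986.
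17. S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. *SIAM Journal on Computing* 44, 2015.
18. J. Matoušek. The determinant bound for discrepancy is almost tight. *Proceedings of the AMS* 141, 2013.
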